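\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remarks}[lemma]{Remarks}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak m}
\newcommand{\del}{\partial}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ol}{\overline}
\newcommand{\defi}[1]{\textsf{#1}}

\title{Minimal free resolutions of differential modules by one change of basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Brown--Erman's existence and uniqueness theorem for minimal free resolutions of differential modules, and we prove their deformation theorem along the way. A single change of basis takes the place of both their elimination procedure and their argument by Zorn's Lemma. The same proof gives existence and uniqueness under weaker hypotheses, and an example shows that finite generation of the homology alone does not suffice.
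\end{abstract}

\maketitle

\section{Introduction}

A module with a square-zero endomorphism $\del$ is called a \defi{differential module}. Such an object has no homological grading, and following Avramov--Buchweitz--Iyengar \cite{ABI}, one argues by induction along a flag instead. Brown--Erman \cite{BE} used flags to define minimal free resolutions of differential modules, and proved that these exist and are unique under either of two finiteness hypotheses. Our aim is to simplify the proof of that theorem.

\subsection{Motivation}
The proof in \cite{BE} has three stages. The first builds a flag on the minimal free resolution of the homology, by conjugating the differential of a Cartan--Eilenberg resolution. VandeBogert has since carried out this stage using the perturbation lemma \cite[Theorem 2.23]{V24} and, for finite resolutions, using iterated mapping cones \cite[Lemma 3.1]{V26}.

The second stage extracts a minimal summand from the flag. In finite rank, row and column operations remove one contractible summand of rank two at a time \cite[Proposition 4.1]{BE}. Infinite rank calls for a further argument: one shows that a chain of contractible summands has an upper bound that is again a summand, and applies Zorn's Lemma. (For differentials of degree $0$, one can instead run a separate construction, one internal degree at a time; see \cite[Remark 5.7]{BE} and \cite[\S 2]{M2BGG}.) The third stage deduces uniqueness from the existence and uniqueness of lifts up to homotopy, which is stated without proof in \cite[Lemma 2.11]{BE}.

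Our main point is that the second stage needs no iteration, no limit, and no division into cases. Nakayama's Lemma gives the flag a basis of the form $\{u_i,\del u_i,w_j\}$, and the minimal summand is the kernel of a projector read off from this basis. In the third stage we need only the existence of lifts, which takes a few lines to prove.

\subsection{Results}
Let $(R,\m)$ be a graded local ring. A differential module $F$ is \defi{minimal} if $\del F\subseteq \m F$. It is a \defi{free flag} if it is a direct sum of free modules $F_0,F_1,\dots$ with $\del F_i\subseteq F_0\oplus\dots\oplus F_{i-1}$. A quasi-isomorphism from a free flag to $D$ is a \defi{free flag resolution} of $D$. A \defi{minimal free resolution} of $D$ is a quasi-isomorphism $M\to D$, with $M$ free and minimal, obtained by restricting a free flag resolution to a differential module summand.

We prove the following two theorems, as well as their more general forms \cite[Theorems 4.2 and 3.2]{BE}.

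\begin{thm}[{\cite[Theorem 1.2]{BE}}]\label{main}
Suppose that the differential module $D$ has finitely generated homology, and that either
\begin{itemize}
\item[(a)] the projective dimension of $H(D)$ is finite, or
\item[(b)] $R_0$ is a field and $\del$ has degree $0$.
\end{itemize}
Then $D$ has a minimal free resolution $M\to D$, and any two are isomorphic as differential modules. In case \textup{(a)}, the rank of $M$ is finite. In case \textup{(b)}, for each $j$, a basis of $M$ has only finitely many elements of degree at most $j$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.4]{BE}}]\label{deform}
Suppose that $D$ has finitely generated homology and a differential of degree $0$, and let $(F_\bullet,\delta)$ be the minimal free resolution of $H(D)$. Then $D$ has a free flag resolution $\bigoplus_i F_i\to D$ in which the component $F_i\to F_{i-1}$ of the differential is $\delta_i$ for each $i\ge1$.
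\end{thm}

\begin{remarks}\leavevmode
\begin{enumerate}
\item The simplification we claim over the existing literature is in the proof of Theorem~\ref{main}. Our proof of Theorem~\ref{deform} is much shorter than those in \cite{BE,V24}, but its method is not new. It is the argument of \cite[Lemma 3.1]{V26}, to which we add gradings, signs, and the passage to infinite resolutions. The tower of cones it uses is an Adams resolution \cite[\S 4]{Chr}, and appears in \cite[Construction 2.8]{BE}. The analogous theorem for dg-modules goes back to Gugenheim--May \cite{GM}.
\item Separating a minimal part from a contractible part by lifting an adapted basis is a familiar device for complexes and for Sullivan algebras; cf.\ \cite[\S 14]{FHT}. Here we use that it requires neither a homological grading nor finite rank.
\item Finiteness enters our proof only through Nakayama's Lemma. As a result, existence and uniqueness in case (b) hold for differentials of any degree $\le 1$ (Corollary~\ref{more}). Existence can fail in degree $2$ (Example~\ref{fail}).
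\end{enumerate}
\end{remarks}

Section~\ref{background} fixes notation and proves the lifting property. Theorem~\ref{deform} is proved in Section~\ref{degeneration} and Theorem~\ref{main} in Section~\ref{minimal}. Section~\ref{examples} is not needed for either proof.

\subsection*{Conventions}
As in \cite{BE}, the ring $R=\bigoplus_{i\ge0}R_i$ is Noetherian and need not be commutative, and $R_0$ is local, with maximal ideal $\m_0$. We put $\m=\m_0+R_{>0}$, so that $k=R/\m$ is a division ring. A bar denotes reduction modulo $\m$. Modules are graded left modules. Bases and maps are homogeneous, and a map has degree $0$ unless we say otherwise.

\section{Background on differential modules}\label{background}

\subsection{Basic definitions}
Fix $a\in\mathbb Z$; all differentials will be $R$-linear of degree $a$. We write $Z(D)=\ker\del$, $B(D)=\del D$, and $H(D)=Z(D)/B(D)$, and we call $D$ \defi{acyclic} if $H(D)=0$. A \defi{morphism} is a map commuting with the differentials, and a \defi{quasi-isomorphism} is a morphism that is bijective on homology. Two morphisms are \defi{homotopic}, written $f\simeq g$, if $f-g=\del t+t\del$ for a map $t$ of degree $-a$. In that case $H(f)=H(g)$.

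The \defi{cone} of a morphism $f\colon P\to D$, normalized so that $P$ is not twisted, is
\begin{equation}\label{cone}
K(f)=D(-a)\oplus P,\qquad d(y,x)=(fx-\del y,\ \del x).
\end{equation}
The connecting map of $0\to D(-a)\to K(f)\to P\to0$ is $H(f)$, so $f$ is a quasi-isomorphism if and only if $K(f)$ is acyclic.

Conversely, let $P$ be a module, and let $d$ be a differential on $D(-a)\oplus P$ that restricts to $-\del$ on $D(-a)$. Then \eqref{cone} defines maps $f$ and $\del$ on $P$, and the equation $d^2=0$ says that $\del^2=0$ and $f\del=\del f$. Thus every such $d$ is the differential of a cone.

\subsection{Free flag resolutions}
The next lemma is standard; cf.\ \cite[Proposition 6.4]{FHT}.

\begin{lemma}\label{lift}
Let $P$ be a summand of a free flag, $f\colon P\to D$ a morphism, and $\epsilon\colon N\to D$ a quasi-isomorphism. There is a morphism $g\colon P\to N$ with $\epsilon g\simeq f$.
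\end{lemma}

\begin{proof}
Extending $f$ by zero, we may assume that $P=\bigoplus_n P_n$ is a free flag. We extend the identity of $D(-a)$ to a morphism $\phi\colon K(f)\to K(\epsilon)$, one $P_n$ at a time. If $x$ is a basis element of $P_n$, then $\phi(dx)$ is already defined and is a cycle. Since $K(\epsilon)$ is acyclic, we can choose $\phi(x)$ with $d\phi(x)=\phi(dx)$. Now write $\phi(0,x)=(tx,gx)$ for $x\in P$. The two components of $d\phi=\phi d$ read $\epsilon g-f=\del t+t\del$ and $\del g=g\del$.
\end{proof}

\section{Degeneration to the homology}\label{degeneration}

Theorem~\ref{deform} and \cite[Theorem 3.2]{BE} are obtained by taking the resolution below to be minimal.

\begin{thm}\label{anchor}
Let $D$ be any differential module, and let
\[
0\longleftarrow H(D)\xleftarrow{\ \delta_0\ }F_0\xleftarrow{\ \delta_1\ }F_1\xleftarrow{\ \delta_2\ }\cdots
\]
be any free resolution, with its terms twisted so that $\delta_n$ has degree $a$ for $n\ge1$. Then $D$ has a free flag resolution $F=\bigoplus_nF_n\to D$ in which the component $F_n\to F_{n-1}$ of the differential is $\delta_n$ for each $n\ge1$.
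\end{thm}

\begin{proof}
Let $C_{-1}=D(-a)$, with differential $d=-\del$. For $n\ge0$, we extend $d$ to $C_n=C_{n-1}\oplus F_n$ in such a way that
\begin{equation}\label{syzygy}
\text{the projection $C_n\to F_n$ induces an isomorphism $H(C_n)\cong\ker\delta_n$.}
\end{equation}
We may regard $\delta_n$ as a surjection $F_n\to H(C_{n-1})$ of degree $a$; this is clear for $n=0$, and follows from \eqref{syzygy} for $n-1$ otherwise. Define $d$ on $F_n$ to be a lift $F_n\to Z(C_{n-1})$ of this surjection. Then $d^2=0$, and
\begin{equation}\label{kill}
B(C_n)=B(C_{n-1})+dF_n=Z(C_{n-1}).
\end{equation}
So the cycles of $C_n$ that project to zero in $F_n$ are exactly the boundaries. An element $x\in F_n$ is the projection of a cycle if and only if $dx\in B(C_{n-1})$, that is, $\delta_nx=0$. This proves \eqref{syzygy}.

By \eqref{kill}, the union $\bigcup_nC_n=D(-a)\oplus F$ is acyclic. It is therefore the cone of a quasi-isomorphism $F\to D$. As $dF_n\subseteq C_{n-1}$, the differential module $F$ is a free flag. For $n\ge1$, the projection of $d|_{F_n}$ to $F_{n-1}$ is $\delta_n$ by construction.
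\end{proof}

\section{Minimal free resolutions}\label{minimal}

We say that a free module $F$ is \defi{Nakayama} if $N\ne\m N$ for every nonzero quotient $N$ of $F$. Equivalently, $\m F$ is superfluous in $F$, as in the theory of projective covers \cite{Bass}. We first record the usual lemma in this language.

\begin{lemma}\label{nak}
A free module $F$ is Nakayama if either
\begin{itemize}
\item[(i)] for each $j$, it has only finitely many basis elements of degree at most $j$, or
\item[(ii)] $R_0$ is a field and the grading of $F$ is bounded below.
\end{itemize}
If $F$ is Nakayama, then any map of free modules $f\colon F'\to F$ with $\ol f$ bijective is an isomorphism.
\end{lemma}

\begin{proof}
In both cases a nonzero quotient $N$ has a lowest nonzero component $N_j$, and $(\m N)_j=\m_0N_j$. This differs from $N_j$, because $N_j$ is finitely generated over $R_0$ in case (i), and $\m_0=0$ in case (ii).

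For the last claim, the cokernel of $f$ vanishes modulo $\m$, so $f$ is surjective and splits. Its kernel is then a quotient of $F'$ that vanishes modulo $\m$. But $F'$ is Nakayama too, since a free module is determined up to isomorphism by its reduction modulo $\m$.
\end{proof}

Here is the change of basis.

\begin{prop}\label{split}
Let $F$ be a differential module whose underlying module is free and Nakayama. Then $F=M\oplus T$ as differential modules, where $M$ is free and minimal and $T$ is acyclic.
\end{prop}

\begin{proof}
Choose $u_i\in F$ such that the $\ol{\del u_i}$ form a basis of $B(\ol F)$, and $w_j\in F$ such that the $\ol{w_j}$ complete it to a basis of $Z(\ol F)$. The family $\{u_i,\del u_i,w_j\}$ reduces to a basis of $\ol F$, so it is a basis of $F$ by Lemma~\ref{nak}. The span $T$ of the $u_i$ and $\del u_i$ is an acyclic differential submodule. The quotient $F/T$ is free on the $w_j$, and it is minimal because $\del w_j\in\m F$.

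Define an $R$-linear map $h\colon F\to F$ of degree $-a$ by $h(\del u_i)=u_i$ and $h(u_i)=h(w_j)=0$. Then $p=\del h+h\del$ commutes with $\del$, has image in $T$, and fixes each $u_i$ and $\del u_i$. Hence $F=\ker p\oplus T$, and $M=\ker p$ is isomorphic to $F/T$.
\end{proof}

\begin{lemma}\label{rigid}
Let $M$ and $M'$ be minimal differential modules, each a summand of a free flag. If $\alpha\colon M'\to M$ is a quasi-isomorphism, then $\ol\alpha$ is bijective.
\end{lemma}

\begin{proof}
Lemma~\ref{lift} gives a morphism $\beta\colon M\to M'$ with $\alpha\beta\simeq\id_M$. Since $M$ is minimal, $\ol\alpha\,\ol\beta=\id$. Now $\beta$ is also a quasi-isomorphism, so the same argument gives $\ol\beta$ a right inverse. Thus $\ol\beta$ is invertible, with inverse $\ol\alpha$.
\end{proof}

\begin{thm}\label{general}
Suppose that $D$ has a free flag resolution $F\to D$ with $F$ Nakayama. Then $D$ has a minimal free resolution $M\to D$ in which $M$ is a summand of $F$, and every minimal free resolution of $D$ is isomorphic to $M$.
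\end{thm}

This contains \cite[Theorem 4.2]{BE}. Part (a) of that result assumes that $F$ is finitely generated, and the hypotheses of part (b) include condition (ii) of Lemma~\ref{nak}.

It also implies Theorem~\ref{main}. Take for $F$ the flag that Theorem~\ref{anchor} builds on the minimal free resolution of $H(D)$, so that each $F_n$ has finite rank. In case (a), $F$ itself has finite rank. In case (b), if $H(D)$ lies in degrees $\ge c$, then $F_n$ lies in degrees $\ge c+n$. In both cases $F$ satisfies condition (i) of Lemma~\ref{nak}. The finiteness assertions pass from $F$ to $M$ because $\ol M$ is a summand of $\ol F$.

\begin{proof}[Proof of Theorem~\ref{general}]
Write $F=M\oplus T$ as in Proposition~\ref{split}. Since $T$ is acyclic, the restriction $\epsilon\colon M\to D$ is a minimal free resolution. Given another one, $\epsilon'\colon M'\to D$, Lemma~\ref{lift} provides $\alpha\colon M'\to M$ with $\epsilon\alpha\simeq\epsilon'$. Then $\alpha$ is a quasi-isomorphism, so $\ol\alpha$ is bijective by Lemma~\ref{rigid}. As a quotient of $F$, the free module $M$ is Nakayama, and so $\alpha$ is an isomorphism by Lemma~\ref{nak}.
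\end{proof}

\section{Examples and Applications}\label{examples}

\subsection{A computation}
We run the proof on \cite[Example 1.1]{BE}.

\begin{example}
Let $R=\mathbb Q[x,y]$ and $a=2$. Let $D$ be free on $b_1,b_2$, with $\del b_1=yc$ and $\del b_2=-xc$, where $c=xb_1+yb_2$. The homology is a copy of $\mathbb Q$ generated by $c$, and is resolved by a Koszul complex with basis $e_0;\,e_1,e_2;\,e_3$. In the proof of Theorem~\ref{anchor} we may take
\[
de_0=c,\qquad de_1=xe_0-b_2,\qquad de_2=ye_0+b_1,\qquad de_3=xe_2-ye_1-e_0.
\]
In Proposition~\ref{split} we may then use the basis $\{e_3,\del e_3,e_1,e_2\}$. The map $F\to D$ kills the first two elements and sends the others to $-b_2$ and $b_1$. Hence $M\cong F/T\cong D$.
\end{example}

\subsection{Weakening the hypotheses}
Brown--Erman discuss the obstacles to relaxing their finiteness assumptions in \cite[Remark 4.3]{BE}. Theorem~\ref{general} allows some relaxation at no extra cost. Part (b) below applies, for instance, to exterior algebras.

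\begin{cor}\label{more}
A differential module $D$ has a minimal free resolution, unique up to isomorphism, if either
\begin{itemize}
\item[(a)] $R_0$ is a field, $a\le1$, and $H(D)$ is finitely generated, or
\item[(b)] $\m$ is nilpotent.
\end{itemize}
\end{cor}

\begin{proof}
In (a), suppose that $H(D)$ lies in degrees $\ge c$. The twisted terms $F_n$ of its minimal free resolution lie in degrees $\ge c+n-na\ge c$, so $\bigoplus_nF_n$ is Nakayama by Lemma~\ref{nak}(ii). In (b), every free module is Nakayama. Now apply Theorems~\ref{anchor} and~\ref{general}.
\end{proof}

The bound $a\le1$ is sharp. In particular, finitely generated homology does not guarantee that a minimal free resolution exists.

\begin{example}\label{fail}
Let $R=\mathbb Q[x,z]/(z^2)$ with the standard grading, and let $D=R$, with $\del$ given by multiplication by $xz$. Here $a=2$, and $H(D)=zR/xzR$ has length one. Suppose that $\epsilon\colon M\to D$ is a minimal free resolution.

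Since $x$ is a nonzerodivisor on $M$ and $D$, the Five Lemma shows that $M/xM\to D/xD$ is a quasi-isomorphism. Over $R/(x)$, the source is a minimal summand of a free flag, and the target is free with zero differential. Lemma~\ref{rigid}, applied over $R/(x)$, shows that $\ol\epsilon$ is bijective. By Lemma~\ref{nak}, $\epsilon$ is an isomorphism, so $D$ is a summand of a free flag.

Now $A=R[x^{-1}]$ is acyclic under multiplication by $xz$. Applying Lemma~\ref{lift} to the quasi-isomorphism $0\to A$, we find that the inclusion $D\to A$ has the form $\del t+t\del$. Its image therefore lies in $zA$. This is a contradiction, since $1\notin zA$.
\end{example}

\end{document}
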